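\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Balls and lunes in Busemann's inequality]
{Balls and lunes in Busemann's intersection inequality: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dann, Kim and Yaskin showed that, for a prescribed volume, the integral
$\int_{S^{n-1}}\vol(K\cap\xi^\perp)^n\,d\xi$ is largest for centered balls
among star bodies in the hyperbolic space, and for lunes among
origin-symmetric convex bodies in the two-dimensional hemisphere. We give
short proofs of both theorems, including the equality cases.
\end{abstract}

\maketitle

\section{Introduction}

For a star body $K$ in a space of constant curvature and dimension $n\ge2$, put
$$I(K)=\int_{S^{n-1}}\vol(K\cap\xi^\perp)^n\,d\xi .$$
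Busemann's intersection inequality (\cite{Bu}; for star bodies see
\cite[p.~373]{Ga}) says that every star body $K\subset\mathbb R^n$ satisfies
\begin{equation}\label{BI}
I(K)\le c_n|K|^{n-1},\qquad c_n=n\kappa_{n-1}^n/\kappa_n^{n-2},
\end{equation}
where $|K|$ is the Euclidean volume and $\kappa_n$ is the volume of the unit
ball. Centered balls give equality.

Dann, Kim and Yaskin \cite{DKY} found the maximizers of $I$, at fixed volume,
in two curved settings. For star bodies in the hyperbolic space $\mathbb H^n$
they are the centered balls \cite[Theorem 3.2]{DKY}. For origin-symmetric
convex bodies in the hemisphere $\mathbb S^2_+$ they are the lunes
\cite[Theorem 5.3]{DKY}. Here we derive both theorems from one observation:
the relevant quantity is the integral over $K$ of a monotone function of the
distance to the origin. It is then enough to compare the portions of each
centered sphere that lie in $K$ and in the presumed maximizer.

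The larger gain is in the theorem on lunes, which has by far the longest proof
in \cite{DKY}. That proof obtains a maximizer by compactness, develops four
lemmas on small deformations of convex sets, and excludes four types of
boundary one after another. We replace all of this with a single step: the
circular segments that $K$ misses in a centered disc can be rotated so that
they fit into those missed by a lune. The resulting proof relies on no outside
theorem.

In $\mathbb H^n$ we keep the first step of \cite{DKY}, which applies
\eqref{BI} to a Euclidean body with the same section volumes. Their concavity
lemma and the use of Jensen's inequality are replaced by one change of
variable. Inequality \eqref{BI} is the only result we quote, and it is the
limiting case of the hyperbolic theorem for small bodies. The same argument
gives the inequality for radial measures \cite[Theorem 7.1]{DKY}. The results
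of \cite{DKY} on $\mathbb S^n_+$, $n\ge3$, are not treated here.

Both of our tools have a history. Lemma~\ref{cross} is the classical argument
with a single change of sign; see \cite{KN}, \cite{NP}, and compare its use in
the Busemann--Petty problem in \cite{Zv}, \cite{Y}. Lemma~\ref{arcs} is an
analogue, for arc length on a circle, of the $S$-inequality of Lata{\l}a and
Oleszkiewicz \cite{LO}. Results of this type for rotation invariant measures
in dimensions at most three are due to Zalgaller and Sudakov \cite{ZS}, as
reported in \cite[Section 5]{La}. We know their paper only through that
account, and we claim no novelty for the lemma. Intersections of a convex body
with concentric spheres are also studied in \cite{CGG}. Our contribution is to
show that these two elementary facts suffice.

\section{Preliminaries}

We work in $\mathbb R^n$, $\mathbb H^n$ or the closed hemisphere
$\mathbb S^n_+$, and set $s(r)=r$, $\sinh r$ or $\sin r$, respectively. An
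origin $o$ is fixed. In $\mathbb S^n_+$ it is the pole, and all radii are
restricted to $(0,\pi/2]$. Directions at $o$ form the sphere $S^{n-1}$, and
$\xi^\perp$ is the totally geodesic hypersurface through $o$ with normal $\xi$.

A set $K$ that is star-shaped about $o$ is described by its radial function
$\rho_K$ on $S^{n-1}$, which we assume bounded and measurable. The set is
\emph{origin-symmetric} if $\rho_K$ is even. It is a \emph{star body} if it is
compact and $\rho_K$ is positive and continuous. In polar coordinates,
$$\vol(K)=\int_{S^{n-1}}\int_0^{\rho_K(\theta)}s(r)^{n-1}\,dr\,d\theta,$$
$$\vol(K\cap\xi^\perp)=\int_{S^{n-1}\cap\xi^\perp}\int_0^{\rho_K(\theta)}
s(r)^{n-2}\,dr\,d\theta .$$

Let
$$m_K(r)=|\{\theta\in S^{n-1}:\rho_K(\theta)\ge r\}|.$$
For closed $K$ this is the angular measure of the part of the centered sphere
of radius $r$ that lies in $K$. If $w$ is a bounded monotone function of the
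radius, we write $\int_Kw$ for the integral of $w(\mathrm d(o,x))$ over $K$.
By Fubini's theorem,
\begin{equation}\label{polar}
\int_Kw=\int_{S^{n-1}}\int_0^{\rho_K(\theta)}w(r)s(r)^{n-1}\,dr\,d\theta
=\int w(r)\,m_K(r)\,s(r)^{n-1}\,dr .
\end{equation}

\begin{Lem}\label{cross}
Let $K$ and $L$ be star-shaped sets of equal volume. Suppose that for some
$r_0>0$,
\begin{equation}\label{sign}
m_K(r)\ge m_L(r)\ \text{ for } r<r_0,\qquad
m_K(r)\le m_L(r)\ \text{ for } r>r_0 .
\end{equation}
If $w$ is bounded and strictly increasing, then $\int_Kw\le\int_Lw$, with
equality if and only if $m_K=m_L$ almost everywhere.
\end{Lem}

\begin{proof}
Since the volumes are equal, subtracting a constant from $w$ does not change
the difference of the two integrals. Thus
$$\int_Lw-\int_Kw=\int\big(w(r)-w(r_0)\big)\big(m_L(r)-m_K(r)\big)
s(r)^{n-1}\,dr .$$
The integrand is nonnegative. For $r\ne r_0$ it vanishes only where
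$m_K(r)=m_L(r)$.
\end{proof}

In particular, let $K$ be a star body and let $B$ be the centered ball of the
same volume, of radius $R$. Then $m_B=|S^{n-1}|$ for $r<R$ and $m_B=0$ for
$r>R$, so the pair $(B,K)$ satisfies \eqref{sign}. If $m_K=m_B$ almost
everywhere, then $\rho_K=R$ almost everywhere, and $K=B$ by continuity.
Applying the lemma to $-w$, we get for every bounded strictly
\emph{decreasing} $w$ that
\begin{equation}\label{ball}
\int_Kw\le\int_Bw,\qquad\text{with equality only if }K=B .
\end{equation}

\section{The intersection inequality in the hyperbolic space}

\begin{Thm}\label{hyp}
Let $K\subset\mathbb H^n$, $n\ge2$, be a star body, and let $R$ be the radius
of the centered ball $B$ with $\vol(B)=\vol(K)$. Then
$$I(K)\le I(B)=|S^{n-1}|\left(|S^{n-2}|\int_0^R\sinh^{n-2}t\,dt\right)^n,$$
and equality holds if and only if $K=B$.
\end{Thm}

\begin{proof}
Define positive functions $T$ and $w$ on $(0,\infty)$ by
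$$T(r)^{n-1}=(n-1)\int_0^r\sinh^{n-2}t\,dt,\qquad w(r)=\frac{T(r)}{\sinh r}.$$
The substitution $\sinh t=u\sinh r$ gives
$$w(r)^{n-1}=(n-1)\int_0^1\frac{u^{n-2}\,du}{\sqrt{1+u^2\sinh^2r}},$$
so $w$ is bounded and strictly decreasing.

Let $K^*\subset\mathbb R^n$ be the star body with radial function
$T\circ\rho_K$. By the choice of $T$, the sections $K^*\cap\xi^\perp$ and
$K\cap\xi^\perp$ have equal volumes, so $I(K^*)=I(K)$. Also
$(T^n/n)'=T\sinh^{n-2}=w\sinh^{n-1}$, so $|K^*|=\int_Kw$ by \eqref{polar}. The
same holds for $B$, and $B^*$ is a centered ball. By \eqref{BI} and
\eqref{ball},
$$I(K)=I(K^*)\le c_n|K^*|^{n-1}\le c_n|B^*|^{n-1}=I(B^*)=I(B).$$
The second inequality is strict unless $K=B$.
\end{proof}

The bound $C_nH(\vol(K))$ in \cite[Theorem 3.2]{DKY} is the same number
$I(B)$, written in the Poincar\'e coordinate $\tanh(t/2)$.

\section{The intersection inequality in $\mathbb S^2_+$}

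Let $\mathbb S^2_+=\{x\in\mathbb R^3:|x|=1,\ x_3\ge0\}$. A \emph{convex body}
in $\mathbb S^2_+$ is a closed set with nonempty interior that is cut out by a
convex cone with vertex at $0\in\mathbb R^3$. An origin-symmetric \emph{lune}
is a rotation about $o$ of one of the sets
$$L_a=\{x\in\mathbb S^2_+:|x_1|\cos a\le x_3\sin a\},\qquad 0<a\le\pi/2 .$$
The area of $L_a$ is $4a$, and its radial function at the polar angle $\theta$
is $\arctan(\tan a/|\cos\theta|)$. For $a=\pi/2$ the lune is the whole
hemisphere, and this expression is read as $\pi/2$.

\begin{Thm}\label{lune}
Let $K\subset\mathbb S^2_+$ be an origin-symmetric convex body of area $4a$.
Then
$$I(K)\le I(L_a)=16\int_0^{\pi/2}\arctan^2\Big(\frac{\tan a}{\cos\theta}\Big)
\,d\theta ,$$
and equality holds if and only if $K$ is a lune.
\end{Thm}

The proof rests on a fact about the Euclidean plane. Let
$C_t\subset\mathbb R^2$ be the centered circle of radius $t$, and let
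$|\cdot|$ denote arc length.

\begin{Lem}\label{arcs}
Let $P\subset\mathbb R^2$ be a closed origin-symmetric convex set, and let $Q$
be a closed origin-symmetric strip of positive width. If
$|C_t\setminus P|\le|C_t\setminus Q|$, then
$|C_\tau\setminus P|\le|C_\tau\setminus Q|$ for all $0<\tau<t$.
\end{Lem}

\begin{proof}
Let $D$ be the closed disc bounded by $C_t$. If $C_t\subset P$, then
$D\subset P$ and we are done. Otherwise $C_t\setminus P$ has positive length,
being open in $C_t$. Then $C_t\setminus Q$ is nonempty, so it consists of two
opposite open arcs $\pm J$, each shorter than a half circle. By hypothesis $P$
meets $C_t$. Hence the components of $C_t\setminus P$ form at most countably
many pairs of opposite open arcs $\pm A_k$, and
$$\sum_k|A_k|\le|J| .$$

For an open arc $A\subset C_t$ shorter than a half circle, let $\widehat A$ be
its convex hull. This is the part of $D$ lying strictly beyond the chord of
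$A$. We have
$$D\setminus Q=\widehat J\cup(-\widehat J),\qquad
D\setminus P\subset\bigcup_k\big(\widehat A_k\cup(-\widehat A_k)\big).$$
To see the inclusion, take $x\in D\setminus P$. The ray from the origin
through $x$ meets $C_t$ outside $P$, and so in one of the arcs $\pm A_k$. The
triangle spanned by the origin and the endpoints of that arc lies in $P$.
Therefore $x$ is beyond the chord.

Now rotate each $A_k$ about the origin so that the arcs lie end to end inside
$J$. The rotated sets $\widehat A_k$ are contained in $\widehat J$, and they
are disjoint because they lie in disjoint sectors. Rotation does not change
the length of their intersections with $C_\tau$. Consequently
\[
|C_\tau\setminus P|\le2\sum_k|C_\tau\cap\widehat A_k|
\le2|C_\tau\cap\widehat J|=|C_\tau\setminus Q| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lune}]
If $a=\pi/2$, then $K=\mathbb S^2_+=L_a$. So let $a<\pi/2$, and write $L=L_a$.
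By symmetry, the section of $K$ in the direction $\theta$ has length
$2\rho_K(\theta)$. Hence, by \eqref{polar},
\begin{equation}\label{weight}
I(K)=4\int_{S^1}\rho_K^2(\theta)\,d\theta=\int_Kw,\qquad
w(r)=\frac{8r}{\sin r},
\end{equation}
and likewise for $L$. The function $w$ is bounded and strictly increasing on
$(0,\pi/2]$.

The central projection $x\mapsto(x_1/x_3,x_2/x_3)$ of the open hemisphere
takes $K$ to a closed origin-symmetric convex set $P$, and $L$ to a strip $Q$.
It preserves angles at $o$ and takes the centered circle of radius $r$ to
$C_{\tan r}$. So Lemma~\ref{arcs} says that if $m_K\ge m_L$ at some radius
$r<\pi/2$, then $m_K\ge m_L$ at all smaller radii. Therefore \eqref{sign}
holds with
$$r_0=\sup\{r\in(0,\pi/2):m_K(r)\ge m_L(r)\}.$$
This set contains all small $r$, since $o$ is interior to $K$.
Lemma~\ref{cross} and \eqref{weight} now give $I(K)\le I(L)$.

Suppose that equality holds, so that $m_K=m_L$ almost everywhere. Since $P$ is
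closed and convex, $m_K(r)=2\pi$ exactly when $P$ contains the centered disc
of radius $\tan r$, and the same is true for $L$ and $Q$. Thus $P$ and $Q$
have the same largest centered disc. This disc touches $\partial P$ at two
opposite points, and the supporting lines of $P$ at these points are tangent
to it. Hence $P$ lies in a rotated copy of $Q$, and $K$ lies in a rotated copy
of $L$. As $K$ is closed and has the same area as this lune, the two coincide.
Conversely, every origin-symmetric lune of area $4a$ is a rotation of $L$ and
gives equality.
\end{proof}

\begin{Rmk}
The proof used only that $w$ is bounded and strictly increasing. Taking
$w(r)=p\,2^pr^{p-1}/\sin r$ shows that, in the same class of bodies, lunes are
the only maximizers of $\int_{S^1}\vol(K\cap\xi^\perp)^p\,d\xi$ for every
$p\ge2$.
\end{Rmk}

\begin{Rmk}
Formula \eqref{weight} does not require convexity, so Lemma~\ref{cross} also
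gives Theorems 5.1 and 5.2 of \cite{DKY}. For an origin-symmetric star body
$K$, inequality \eqref{ball} applied to $-w$ yields $I(K)\ge I(B)$, with
equality only for $K=B$. Next, let $K$ be origin-symmetric and star-shaped,
and let $L$ be an origin-symmetric cone of the same area, that is, a set whose
radial function takes only the values $0$ and $\pi/2$. Then $m_L$ is constant
and $m_K$ is nonincreasing, so \eqref{sign} holds. Hence
$I(K)\le I(L)=\pi^2\vol(K)$, with equality exactly when $K$ is a cone up to a
null set.
\end{Rmk}

\section{The intersection inequality for radial measures}

Let $f$ be a positive function on $[0,\infty)$. In $\mathbb R^n$ or
$\mathbb H^n$, let $\mu$ denote the measure with density $f(\mathrm d(o,x))$,
both on the whole space and on each $\xi^\perp$. The next theorem applies to
strictly decreasing densities in $\mathbb R^n$, and to nonincreasing densities
in $\mathbb H^n$.

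\begin{Thm}
Assume that $f/s'$ is strictly decreasing. If $K$ is a star body and $B$ is
the centered ball with $\mu(B)=\mu(K)$, then
$$\int_{S^{n-1}}\mu(K\cap\xi^\perp)^n\,d\xi\le
\int_{S^{n-1}}\mu(B\cap\xi^\perp)^n\,d\xi ,$$
and equality holds if and only if $K=B$.
\end{Thm}

\begin{proof}
Put $T(r)^{n-1}=(n-1)\int_0^rf(t)s(t)^{n-2}\,dt$ and $w=T/s$. Define $g$ by
$g(s(t))=f(t)/s'(t)$. The substitution $s(t)=u\,s(r)$ gives
$$w(r)^{n-1}=(n-1)\int_0^1u^{n-2}g\big(u\,s(r)\big)\,du ,$$
so $w$ is bounded and strictly decreasing. The function $T^n/n$ is locally
absolutely continuous, with derivative $wfs^{n-1}$. Hence the Euclidean star
body $K^*$ with radial function $T\circ\rho_K$ satisfies
$$|K^*\cap\xi^\perp|=\mu(K\cap\xi^\perp),\qquad |K^*|=\int_Kw\,d\mu .$$
Lemma~\ref{cross} and \eqref{ball} hold for $\mu$, with $fs^{n-1}$ in place of
$s^{n-1}$ in the proof. Thus $|K^*|\le|B^*|$, strictly unless $K=B$, and
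\eqref{BI} finishes the argument as in Theorem~\ref{hyp}.
\end{proof}

\end{document}
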